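\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\ge=\geqslant
\let\le=\leqslant
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\BF}{\mathfrak{BF}}
\newcommand{\BM}{\mathcal{M}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\Step}[1]{\medskip\noindent\textsc{Step~#1.}}

\begin{document}

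\title[Bernstein functions and L\'evy families]{Reverse evolution families of Bernstein functions and L\'evy families: a direct proof of the correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Gumenyuk, Hasebe and P\'erez on the Laplace exponents of time-inhomogeneous continuous-state branching processes. The theorem says that a Loewner\,--\,Kufarev type ODE puts absolutely continuous reverse evolution families of Bernstein functions in bijection with locally integrable families of branching mechanisms. We encode a branching mechanism by a real number and a finite measure on $[0,1]$. One direction then follows by taking a limit of difference quotients, and the other from an Euler scheme whose steps are Bernstein functions. Neither general Loewner Theory nor Silverstein's description of the time-homogeneous case is used.
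\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Continuous-state branching processes, introduced by Ji\v{r}ina~\cite{Jir}, model large populations whose members reproduce independently. Their transition kernels $k_{s,t}$ are described by Bernstein functions $v_{s,t}$, the Laplace exponents, through the formula
\[
\int_{[0,\infty)}e^{-\theta y}\,k_{s,t}(x,\di y)=e^{-xv_{s,t}(\theta)},\qquad x,\theta>0.
\]
In these terms the Chapman\,--\,Kolmogorov equation reads $v_{s,u}=v_{s,t}\circ v_{t,u}$. For time-homogeneous processes, Silverstein~\cite{Sil} showed that the Laplace exponents form the flow of a vector field of L\'evy\,--\,Khintchine type, called the branching mechanism, and that every such field occurs.

In the inhomogeneous case, Bansaye and Simatos~\cite{BS} derived a backward equation for the Laplace exponents of scaling limits of Galton\,--\,Watson processes. Fang and Li~\cite{FL} solved this equation on the positive half-line, without a killing term but with coefficients given by measures in time. They use an iteration, an $h$-transform and two further approximations, one for small jumps and one for large jumps.

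A two-way correspondence under absolute continuity in time is the main result of Gumenyuk, Hasebe and P\'erez \cite[Theorem~3.4]{GHP2}. Theirs is the only proof of the complete statement known to us. It combines four results: the correspondence between general (reverse) evolution families and Herglotz vector fields \cite{BCM,CDG}; a criterion for an evolution family to lie in a closed semigroup of self-maps \cite[Theorem~2]{GHP1}; Silverstein's theorem; and an analysis of the measurability and integrability of the parameters \cite[Proposition~3.5]{GHP2}.

Our aim is to prove the same theorem, stated below as Theorem~\ref{thm:main}, without any of these four results. Apart from standard real analysis and the identity principle, we use only the textbook facts \ref{C1}, \ref{C2}, \ref{B1} and \ref{B2} of Section~\ref{sec:prelim}. The argument has three parts.

\begin{description}
\item[Section~\ref{sec:cone}] a branching mechanism $\phi$ is encoded by the number $\phi(1)$ and a measure on $[0,1]$ of mass $\phi(2)-2\phi(1)$, whose moments are linear in the values of $\phi$ at the integers. This gives all the bounds, compactness and measurability that we need.
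\smallskip
\item[Section~\ref{sec:direct}] the difference quotients $(\id-v_{s-h,s})/h$ are themselves branching mechanisms, and the vector field is their limit.
\smallskip
\item[Section~\ref{sec:converse}] once the measures are moved slightly away from the endpoint~$1$, short Euler steps are Bernstein functions. A single passage to the limit gives both global existence in the half-plane and the Bernstein property.
\end{description}

The individual devices have precedents. Absorbing the Gaussian and killing terms into one finite measure is a variant of Khintchine's canonical form, and the resulting compactness argument is standard; cf.\ \cite[Chapter~1]{Li}. At integer arguments, our kernel is familiar from $\Lambda$-coalescents~\cite{Sch}. The link between values at the integers and Hausdorff moments is classical; see e.g.~\cite{AJ}. Differentiation along countably many trajectories follows the usual derivation of the Loewner\,--\,Kufarev equation \cite[Section~6.1]{Pom}, and the hyperbolic distance is used to keep trajectories away from the boundary in~\cite{BCM}. Approximating a branching mechanism by a linear function minus a Bernstein function is also standard, see \cite[Section~3]{FL}, and our Euler scheme is an analytic relative of the discrete approximation in~\cite{BS}. The contribution of this paper is to combine these devices into a short proof of the whole correspondence.

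\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and lists the known facts used later. Let $\UH:=\{\zeta\in\C:\Re\zeta>0\}$ and $\Delta:=\{(s,t):0\le s\le t<\infty\}$. We write $\id$ for the identity map of~$\UH$ and $\Lloc$ for the locally Lebesgue integrable functions on $[0,\infty)$. All measures are non-negative Borel measures.

\subsection{Holomorphic functions in the half-plane}
Let $\varrho$ be the hyperbolic distance in~$\UH$, with length element $|\di\zeta|/\Re\zeta$. Then $\varrho(1,\theta)=|\log\theta|$ for $\theta>0$. The discs
\[
B_R:=\{\zeta\in\UH:\varrho(1,\zeta)\le R\},\qquad R\ge0,
\]
are compact, and every compact subset of $\UH$ lies in one of them.

\begin{enumerate}[label=\rm(C\arabic*)]
\item\label{C1} (Cauchy's estimates.) A locally bounded family of holomorphic functions in $\UH$ is uniformly Lipschitz on each~$B_R$. In particular, a pointwise convergent sequence from such a family converges locally uniformly, and its limit is holomorphic.
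\item\label{C2} (Schwarz\,--\,Pick Lemma.) Holomorphic self-maps of $\UH$ do not increase~$\varrho$.
\end{enumerate}

\subsection{Bernstein functions}
A \textsl{Bernstein function} is a smooth function $g\ge0$ on $(0,\infty)$ with $(-1)^{n-1}g^{(n)}\ge0$ for all $n\ge1$. For the next two facts see \cite[Chapter~3]{SSV}.

\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{B1} The Bernstein functions are exactly the functions
\[
g(\zeta)=\alpha+\beta\zeta+\int_{(0,\infty)}(1-e^{-\zeta x})\,\nu(\di x)
\]
with $\alpha,\beta\ge0$ and $\int\min\{x,1\}\,\nu(\di x)<\infty$.
\item\label{B2} Compositions and finite pointwise limits of Bernstein functions are Bernstein functions.
\end{enumerate}

If $g\not\equiv0$, the formula in \ref{B1} extends $g$ to a holomorphic self-map of~$\UH$. The set of these self-maps is denoted by~$\BF$. The following lemma will keep our trajectories in compact sets.

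\begin{lemma}\label{lem:SP}
If $g\in\BF$ and $|g(1)-1|\le\delta\le\frac12$, then $g(B_R)\subset B_{R+2\delta}$ for every $R\ge0$.
\end{lemma}
\begin{proof}
For $\zeta\in B_R$, \ref{C2} gives
\[
\varrho\big(1,g(\zeta)\big)\le\varrho\big(1,g(1)\big)+\varrho\big(g(1),g(\zeta)\big)\le|\log g(1)|+R\le2\delta+R.\qedhere
\]
\end{proof}

\subsection{Reverse evolution families}
We follow the terminology of~\cite{GHP2}.

\begin{definition}
Holomorphic self-maps $(v_{s,t})_{(s,t)\in\Delta}$ of $\UH$ form an \textsl{absolutely continuous reverse evolution family} if
\begin{enumerate}[label=\rm(REF\arabic*),leftmargin=20mm]
\item\label{REF1} $v_{s,s}=\id$ for all $s\ge0$;
\item\label{REF2} $v_{s,u}=v_{s,t}\circ v_{t,u}$ whenever $0\le s\le t\le u$;
\item\label{REF3} every $\zeta\in\UH$ admits a non-negative $f_\zeta\in\Lloc$ with
\[
|v_{s,u}(\zeta)-v_{s,t}(\zeta)|\le\int_t^uf_\zeta(r)\,\di r\quad\text{whenever }0\le s\le t\le u.
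\]
\end{enumerate}
\end{definition}

A holomorphic function $\phi$ in $\UH$ is an \textsl{infinitesimal generator} if there are holomorphic self-maps $(v_t)_{t\ge0}$ of~$\UH$, continuous in $t$ for locally uniform convergence, such that $v_0=\id$, $v_{s+t}=v_s\circ v_t$ and $\partial_tv_t=-\phi\circ v_t$.

\begin{definition}
We call $\phi\colon\UH\times[0,\infty)\to\C$ a \textsl{Herglotz vector field} if
\begin{enumerate}[label=\rm(HVF\arabic*),leftmargin=20mm]
\item\label{HVF1} each $\phi(\cdot,t)$ is an infinitesimal generator;
\item\label{HVF2} each $\phi(\zeta,\cdot)$ is measurable;
\item\label{HVF3} for each compact $E\subset\UH$, the function $t\mapsto\max_{\zeta\in E}|\phi(\zeta,t)|$ has a majorant in~$\Lloc$.
\end{enumerate}
\end{definition}

\section{The differential equation for Laplace exponents}

\subsection{Statement of the theorem}
Denote by $\BM$ the convex cone of \textsl{branching mechanisms}, i.e.\ of functions
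\begin{equation}\label{eq:LK}
\phi(\zeta)=-q+a\zeta+b\zeta^2+\int_{(0,\infty)}\big(e^{-\zeta x}-1+\zeta x\ind_{(0,1)}(x)\big)\,\pi(\di x),\qquad\zeta\in\UH,
\end{equation}
where $q,b\ge0$, $a\in\R$ and $\int\min\{x^2,1\}\,\pi(\di x)<\infty$.

\begin{definition}
Such quadruples $(q_t,a_t,b_t,\pi_t)_{t\ge0}$ form a \textsl{L\'evy family} if $q_t$, $a_t$, $b_t$ and $\int_A\min\{x^2,1\}\,\pi_t(\di x)$, for every Borel set $A\subset(0,\infty)$, belong to $\Lloc$ as functions of~$t$. Families that agree for a.e.~$t$ are regarded as equal. We write $\phi_t=\phi(\cdot,t)$ for the function \eqref{eq:LK} with parameters $(q_t,a_t,b_t,\pi_t)$.
\end{definition}

Given a L\'evy family, $t\ge0$ and $\zeta\in\UH$, consider the problem
\begin{equation}\label{eq:ODE}
\frac{\di}{\di s}v(s)=\phi_s\big(v(s)\big)\quad\text{for a.e. }s\in[0,t],\qquad v(t)=\zeta.
\end{equation}

\smallskip\noindent\textbf{Convention.} Solutions of \eqref{eq:ODE} are absolutely continuous maps $v\colon[0,t]\to\UH$.\smallskip

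\begin{theorem}[{\cite[Theorem~3.4]{GHP2}}]\label{thm:main}\leavevmode
\begin{enumerate}[label=\rm(\Roman*)]
\item\label{partI} For every absolutely continuous reverse evolution family $(v_{s,t})\subset\BF$ there is exactly one L\'evy family such that, for all $t\ge0$ and $\zeta\in\UH$, the map $s\mapsto v_{s,t}(\zeta)$ is the unique solution of~\eqref{eq:ODE}.
\item\label{partII} For every L\'evy family, $\phi$ is a Herglotz vector field, and \eqref{eq:ODE} has a unique solution $s\mapsto v_{s,t}(\zeta)$ for all $t\ge0$ and $\zeta\in\UH$. The maps $v_{s,t}$ so defined belong to $\BF$ and form an absolutely continuous reverse evolution family.
\end{enumerate}
\end{theorem}

The proof of \ref{partI} gives uniqueness among all vector fields holomorphic in~$\zeta$. In particular, $\phi$ is the Herglotz vector field associated with $(v_{s,t})$ in the sense of \cite{CDG,GHP2}. Both parts rest on a change of parameters in~\eqref{eq:LK}, which we treat first.

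\subsection{Branching mechanisms and measures on the unit interval}\label{sec:cone}
For $\zeta\in\UH$ and $0<y<1$ put
\[
K(\zeta,y):=\frac{y^\zeta-1+\zeta(1-y)}{(1-y)^2},\qquad K(\zeta,0):=\zeta-1,\qquad K(\zeta,1):=\frac{\zeta(\zeta-1)}2.
\]
The function $K$ is holomorphic in $\zeta$ and jointly continuous on $\UH\times[0,1]$. For continuity, use $|y^\zeta|=y^{\Re\zeta}$ near $y=0$ and the binomial series near $y=1$.

With $h(x):=x\ind_{(0,1)}(x)-1+e^{-x}$, the terms of \eqref{eq:LK} can be written as
\begin{gather*}
-q=qK(\zeta,0)-q\zeta,\qquad b\zeta^2=2bK(\zeta,1)+b\zeta,\\
e^{-\zeta x}-1+\zeta x\ind_{(0,1)}(x)=(1-e^{-x})^2K(\zeta,e^{-x})+h(x)\zeta.
\end{gather*}
Moreover, for $x>0$,
\begin{equation}\label{eq:compare}
|h(x)|\le\min\{x^2,1\},\qquad\tfrac13\min\{x^2,1\}\le(1-e^{-x})^2\le\min\{x^2,1\}.
\end{equation}
Hence \eqref{eq:LK} becomes
\begin{equation}\label{eq:canon}
\phi(\zeta)=c\zeta+\int_{[0,1]}K(\zeta,y)\,\mu(\di y),
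\end{equation}
where
\begin{equation}\label{eq:dict}
c=a+b-q+\int h\,\di\pi,\qquad\mu=q\delta_0+2b\delta_1+\widetilde\pi,
\end{equation}
and $\widetilde\pi$ is the image of $(1-e^{-x})^2\pi(\di x)$ under $x\mapsto e^{-x}\in(0,1)$. By \eqref{eq:compare}, the formulas \eqref{eq:dict} define a bijection from the quadruples in \eqref{eq:LK} onto the pairs $(c,\mu)$ of a real number and a finite measure on~$[0,1]$.

We have $K(1,y)=0$, $K(2,y)=1$ and $K(n+2,y)-2K(n+1,y)+K(n,y)=y^n$ for $n\ge1$. Therefore
\begin{equation}\label{eq:moments}
\begin{gathered}
c=\phi(1),\qquad\mu([0,1])=\phi(2)-2\phi(1),\\
\int_{[0,1]}y^n\,\mu(\di y)=\phi(n+2)-2\phi(n+1)+\phi(n),\qquad n\ge1.
\end{gathered}
\end{equation}
Since polynomials are dense in $C[0,1]$, the function $\phi$ determines $(c,\mu)$, and hence also $(q,a,b,\pi)$. We measure the size of $\phi\in\BM$ by
\begin{equation}\label{eq:norm}
\|\phi\|:=|c|+\mu([0,1])=|\phi(1)|+\phi(2)-2\phi(1).
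\end{equation}

\begin{proposition}\label{prop:cone}
The cone $\BM$ has the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{P:bound} For each $R\ge0$ there is a constant $C_R$ such that, for all $\phi\in\BM$ and $z,w\in B_R$,
\[
|\phi(z)|\le C_R\|\phi\|,\qquad|\phi(z)-\phi(w)|\le C_R\|\phi\|\,|z-w|.
\]
\item\label{P:compact} Every sequence in $\BM$ on which $\|\cdot\|$ is bounded has a subsequence converging locally uniformly to an element of~$\BM$.
\item\label{P:down} If $g\in\BF$, then $\id-g\in\BM$.
\item\label{P:up} Let $\phi\in\BM$ and $0<\varepsilon<1$. If $\|\phi\|<\varepsilon$ and the measure $\mu$ of $\phi$ is supported in $[0,1-\varepsilon]$, then $\id-\phi\in\BF$.
\item\label{P:Levy} A family $(\phi_t)_{t\ge0}\subset\BM$ comes from a L\'evy family if and only if $t\mapsto\phi_t(\zeta)$ is measurable for every $\zeta\in\UH$ and $t\mapsto\|\phi_t\|$ is in~$\Lloc$. In that case the corresponding pairs $(c_t,\mu_t)$ satisfy
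\begin{equation}\label{eq:kernel}
t\mapsto c_t\ \text{ and }\ t\mapsto\int F\,\di\mu_t\ \text{ are in $\Lloc$ for every bounded Borel function $F$.}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{P:bound} Since $K$ is bounded on $B_R\times[0,1]$, the functions $\phi\in\BM$ with $\|\phi\|\le1$ form a locally bounded family of holomorphic functions. Apply \ref{C1} and homogeneity.

\smallskip\noindent\ref{P:compact} Along a subsequence, the numbers $c$ converge and the measures $\mu$ converge weakly on the compact interval $[0,1]$. The functions \eqref{eq:canon} then converge pointwise to the function given by the limit pair. By \ref{P:bound} and \ref{C1}, they converge locally uniformly.

\smallskip\noindent\ref{P:down} In the notation of \ref{B1}, take $q=\alpha$, $a=1-\beta-\int_{(0,1)}x\,\nu(\di x)$, $b=0$ and $\pi=\nu$.

\smallskip\noindent\ref{P:up} With $0^\zeta:=0$, we have
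\[
\zeta-\phi(\zeta)=\Big(1-c-\int\frac{\mu(\di y)}{1-y}\Big)\zeta+\int(1-y^\zeta)\,\frac{\mu(\di y)}{(1-y)^2}.
\]
The coefficient of $\zeta$ is at least $1-\|\phi\|/\varepsilon>0$. After the substitution $y=e^{-x}$, this is the formula in \ref{B1} with $\alpha=\mu(\{0\})$, $\beta>0$ and a finite measure~$\nu$.

\smallskip\noindent\ref{P:Levy} By \eqref{eq:compare} and \eqref{eq:dict}, the quadruples form a L\'evy family if and only if \eqref{eq:kernel} holds. By \eqref{eq:canon}, condition \eqref{eq:kernel} implies the two stated conditions on~$(\phi_t)$. Conversely, assume these two conditions. By \eqref{eq:moments}, $c_t$ is measurable in~$t$, and so is $\int F\,\di\mu_t$ for every polynomial~$F$. This extends to continuous $F$ by uniform approximation, and to bounded Borel $F$ by the monotone class theorem. Local integrability follows from $|c_t|\le\|\phi_t\|$ and $|\int F\,\di\mu_t|\le\|\phi_t\|\sup|F|$.
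\end{proof}

\begin{remark}\label{rem:unique}
For any L\'evy family, problem \eqref{eq:ODE} has at most one solution. Indeed, two solutions $v$ and $w$ take values in a common disc~$B_R$. By Proposition~\ref{prop:cone}\,\ref{P:bound},
\[
|v(s)-w(s)|\le C_R\int_s^t\|\phi_r\|\,|v(r)-w(r)|\,\di r,\qquad0\le s\le t,
\]
and Gronwall's inequality gives $v=w$.
\end{remark}

\subsection{From reverse evolution families to L\'evy families}\label{sec:direct}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{partI}]
Put $\psi_{s,t}:=\id-v_{s,t}$ and $M(t):=\int_0^t\big(3f_1(r)+f_2(r)\big)\,\di r$, where $f_1$ and $f_2$ are given by \ref{REF3} for $\zeta=1$ and $\zeta=2$. By Proposition~\ref{prop:cone}\,\ref{P:down}, $\psi_{s,t}\in\BM$. From \eqref{eq:norm}, \ref{REF1} and \ref{REF3} we get
\begin{equation}\label{eq:psi}
|v_{s,t}(1)-1|\le\|\psi_{s,t}\|\le M(t)-M(s),
\end{equation}
while \ref{REF2} can be rewritten as
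\begin{equation}\label{eq:increment}
v_{s,t}(\zeta)-v_{r,t}(\zeta)=\psi_{r,s}\big(v_{s,t}(\zeta)\big),\qquad0\le r\le s\le t.
\end{equation}

\Step{1: Regularity of trajectories}
Divide $[s,t]$ into intervals on each of which $M$ increases by at most~$\frac12$, and factor $v_{s,t}$ accordingly. Lemma~\ref{lem:SP} and \eqref{eq:psi} give $v_{s,t}(B_R)\subset B_{R+2M(t)}$. Hence, by \eqref{eq:increment} and Proposition~\ref{prop:cone}\,\ref{P:bound},
\[
|v_{s,t}(\zeta)-v_{r,t}(\zeta)|\le C_{R+2M(T)}\big(M(s)-M(r)\big),\qquad\zeta\in B_R,\quad0\le r\le s\le t\le T.
\]
Thus $s\mapsto v_{s,t}(\zeta)$ is absolutely continuous on $[0,t]$. Together with \ref{REF3}, the same estimate shows that $(s,t)\mapsto v_{s,t}(\zeta)$ is continuous on~$\Delta$.

\Step{2: The vector field}
Let $G$ be the set of those $s>0$ at which $M$ is differentiable and at which $r\mapsto v_{r,t}(\theta)$ is differentiable for all rational $t>s$ and all rational $\theta>0$. By Step~1, the complement of $G$ in $[0,\infty)$ is a countable union of null sets. For every $s\ge0$, the set
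\[
D_s:=\{v_{s,t}(\theta):t,\theta\in\Q,\ t>s,\ \theta>0\}
\]
is dense in $(0,\infty)$, because $v_{s,t}(\theta)\to\theta$ as $t\downarrow s$. A holomorphic function in $\UH$ is therefore determined by its values on~$D_s$.

Fix $s\in G$ and consider the functions $n\psi_{s-1/n,s}\in\BM$ for integers $n>1/s$. By \eqref{eq:psi}, $\|\cdot\|$ is bounded on this sequence. By \eqref{eq:increment}, the sequence converges at every point of~$D_s$, so all its locally uniform subsequential limits coincide. Proposition~\ref{prop:cone}\,\ref{P:compact} now shows that
\begin{equation}\label{eq:field}
\phi_s:=\lim_{n\to\infty}n\psi_{s-1/n,s}
\end{equation}
exists throughout $\UH$ and belongs to~$\BM$. For $s\notin G$ put $\phi_s:=0$.

By Step~1, each function $s\mapsto\psi_{s-1/n,s}(\zeta)$ is continuous, so $s\mapsto\phi_s(\zeta)$ is measurable. By \eqref{eq:norm} and \eqref{eq:psi}, $\|\phi_s\|\le M'(s)$ on~$G$. Hence $(\phi_s)$ comes from a L\'evy family, by Proposition~\ref{prop:cone}\,\ref{P:Levy}.

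\Step{3: The equation and uniqueness}
Let $t\ge0$ and $\zeta\in\UH$ be arbitrary. Almost every $s\in(0,t)$ lies in $G$ and is a point of differentiability of $s\mapsto v_{s,t}(\zeta)$. At such points, \eqref{eq:increment} and \eqref{eq:field} give
\[
\partial_sv_{s,t}(\zeta)=\lim_{n\to\infty}n\psi_{s-1/n,s}\big(v_{s,t}(\zeta)\big)=\phi_s\big(v_{s,t}(\zeta)\big).
\]
So $s\mapsto v_{s,t}(\zeta)$ solves \eqref{eq:ODE}, and by Remark~\ref{rem:unique} it is the only solution.

Suppose that the same trajectories solve \eqref{eq:ODE} for another family $(\widetilde\phi_s)$ of holomorphic functions. Using only rational $t$ and $\theta$, we find that $\widetilde\phi_s=\phi_s$ on $D_s$ for all $s$ outside one null set. For these $s$ we have $\widetilde\phi_s=\phi_s$ in~$\UH$. Since a branching mechanism determines its quadruple, the L\'evy family is unique.
\end{proof}

\subsection{From L\'evy families to reverse evolution families}\label{sec:converse}
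An ordinary Euler step need not be a Bernstein function, as the example $\zeta\mapsto\zeta-\varepsilon\zeta^2$ shows. In view of Proposition~\ref{prop:cone}\,\ref{P:up}, it is enough to move the measures slightly away from $y=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{partII}]
Let $(c_r,\mu_r)$ be the pair of $\phi_r$, and now put $M(t):=\int_0^t\|\phi_r\|\,\di r$. Problem \eqref{eq:ODE} is trivial for $t=0$, so in Steps~1 and~2 we fix $t>0$.

\Step{1: The Euler scheme}
For $n\ge2$ define
\[
\phi^n_r(\zeta):=c_r\zeta+\int_{[0,1]}K\big(\zeta,(1-\tfrac1n)y\big)\,\mu_r(\di y).
\]
Then $\phi_r^n\in\BM$ and $\|\phi^n_r\|=\|\phi_r\|$, and the measure of $\phi_r^n$ is supported in $[0,1-\frac1n]$. Since $K$ is uniformly continuous on $B_R\times[0,1]$, we have $\phi_r^n\to\phi_r$ locally uniformly for each~$r$.

Choose a partition $0=t_0<\dots<t_N=t$, depending on~$n$, with $M(t_k)-M(t_{k-1})<\frac1n$ for all~$k$. Starting from $w^n_t:=\id$, define successively for $k=N,\dots,1$
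\begin{equation}\label{eq:Euler}
w^n_s:=\Big(\id-\int_s^{t_k}\phi^n_r\,\di r\Big)\circ w^n_{t_k},\qquad t_{k-1}\le s<t_k.
\end{equation}
By \eqref{eq:kernel}, the pairs of the functions $\phi^n_r$ can be integrated in~$r$. Hence the integral in \eqref{eq:Euler} is an element of $\BM$ whose measure is supported in $[0,1-\frac1n]$ and whose size \eqref{eq:norm} is at most $M(t_k)-M(s)<\frac1n$. By Proposition~\ref{prop:cone}\,\ref{P:up}, the map in parentheses belongs to~$\BF$. It moves the point $1$ by at most $M(t_k)-M(s)<\frac12$. So \ref{B2} and Lemma~\ref{lem:SP} give
\begin{equation}\label{eq:confined}
w^n_s\in\BF,\qquad w^n_s(B_R)\subset B_{R+2M(t)}\qquad(0\le s\le t,\ R\ge0).
\end{equation}
Write $\kappa_n(r):=t_k$ for $t_{k-1}\le r<t_k$. Adding up the increments in \eqref{eq:Euler}, we obtain
\begin{equation}\label{eq:Euler-int}
w_s^n(\zeta)=\zeta-\int_s^t\phi^n_r\big(w^n_{\kappa_n(r)}(\zeta)\big)\,\di r,\qquad0\le s\le t.
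\end{equation}

\Step{2: Passage to the limit}
Fix $\zeta\in B_R$ and let $C:=C_{R+2M(t)}$. By \eqref{eq:confined}, the curves $s\mapsto w^n_s(\zeta)$ lie in the compact set $B_{R+2M(t)}\subset\UH$, and the integrand in \eqref{eq:Euler-int} is bounded in modulus by $C\|\phi_r\|$. Consequently these curves are equicontinuous, and
\[
\big|w^n_{\kappa_n(r)}(\zeta)-w^n_r(\zeta)\big|\le C/n,\qquad0\le r<t.
\]
By the Arzel\`a\,--\,Ascoli theorem, each subsequence of these curves has a further subsequence converging uniformly to some $v\colon[0,t]\to B_{R+2M(t)}$. Dominated convergence in \eqref{eq:Euler-int} yields
\begin{equation}\label{eq:integral}
v(s)=\zeta-\int_s^t\phi_r\big(v(r)\big)\,\di r,\qquad0\le s\le t,
\end{equation}
so $v$ solves \eqref{eq:ODE}. By Remark~\ref{rem:unique} the solution is unique. Denote it by $s\mapsto v_{s,t}(\zeta)$.

Uniqueness implies that the whole sequence converges: $w^n_s(\zeta)\to v_{s,t}(\zeta)$ for all $\zeta\in\UH$ and $s\in[0,t]$. From \eqref{eq:confined}, \ref{C1} and \ref{B2} we conclude that
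\begin{equation}\label{eq:limit}
v_{s,t}\in\BF,\qquad v_{s,t}(B_R)\subset B_{R+2M(t)}\qquad\big((s,t)\in\Delta,\ R\ge0\big).
\end{equation}

\Step{3: $(v_{s,t})$ is an absolutely continuous reverse evolution family}
Condition \ref{REF1} is clear. For $t\le u$, the map $s\mapsto v_{s,u}(\zeta)$ solves the differential equation on $[0,t]$ and equals $v_{t,u}(\zeta)$ at $s=t$. Hence \ref{REF2} follows from uniqueness.

Fix $\zeta\in B_R$ and $j\in\N$, and put $R_j:=R+2M(j)$. By \eqref{eq:limit} and \ref{C1}, the maps $v_{s,t}$ with $t\le j$ have a common Lipschitz constant $L_j$ on~$B_{R_j}$. For $s\le t\le u\le j$, \ref{REF2} and \eqref{eq:integral} give
\[
|v_{s,u}(\zeta)-v_{s,t}(\zeta)|\le L_j\,|v_{t,u}(\zeta)-\zeta|\le L_jC_{R_j}\int_t^u\|\phi_r\|\,\di r.
\]
Cutting an arbitrary interval $[t,u]$ at the integers, we obtain \ref{REF3} with $f_\zeta(r):=L_jC_{R_j}\|\phi_r\|$ for $j-1\le r<j$.

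\Step{4: $\phi$ is a Herglotz vector field}
Conditions \ref{HVF2} and \ref{HVF3} follow from parts \ref{P:Levy} and \ref{P:bound} of Proposition~\ref{prop:cone}. To check \ref{HVF1}, fix $\tau\ge0$ and apply Steps~1--3 to the constant family $r\mapsto\phi_\tau$. By uniqueness, the resulting maps depend only on $t-s$; write them as~$g_{t-s}$. Then $g_0=\id$ and $g_{s+t}=g_s\circ g_t$, and \eqref{eq:integral} becomes
\[
g_t(\zeta)=\zeta-\int_0^t\phi_\tau\big(g_r(\zeta)\big)\,\di r.
\]
In view of \eqref{eq:limit}, it follows that $t\mapsto g_t$ is continuous for locally uniform convergence and that $\partial_tg_t=-\phi_\tau\circ g_t$. Thus $\phi_\tau$ is an infinitesimal generator.
\end{proof}

\end{document}
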